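# A short proof of the Priola–Zabczyk density theorem for Ornstein–Uhlenbeck processes with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Priola and Zabczyk proved that a controllable Ornstein–Uhlenbeck process has a density if its Lévy measure is infinite and absolutely continuous near the origin. We give a half-page proof under a weaker hypothesis. Their key lemma, which rests on a bound for the zeros of quasi-polynomials, is replaced by the fact that an i.i.d. uniform sequence is dense. We also give a short proof of their smoothness theorem. A final, independent section treats arbitrary drift matrices and arbitrary Lévy noise, and answers a question of Simon.

## 1. Statements

Let $Z$ be a Lévy process in $\mathbb R^d$ with $\mathbb E e^{i\langle u,Z_s\rangle}=e^{-s\psi(u)}$, where
$$
\psi(u)=\tfrac12\langle Qu,u\rangle-i\langle a,u\rangle+\int\bigl(1-e^{i\langle u,z\rangle}+i\langle u,z\rangle 1_{\{|z|\le1\}}\bigr)\,\nu(dz).
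$$
The Gaussian covariance $Q$ may be degenerate or zero. Let $A$ and $B$ be real matrices of sizes $n\times n$ and $n\times d$. Fix any $t>0$ and $x\in\mathbb R^n$. The solution of $dX_s=AX_s\,ds+B\,dZ_s$, $X_0=x$, has at time $t$ the value
$$
X=e^{tA}x+\int_0^tF(s)\,dZ_s,\qquad F(s)=e^{(t-s)A}B .
$$
The integral is a limit in probability of Riemann sums. By independence of increments,
$$
\varphi(h):=\mathbb E e^{i\langle h,X\rangle}=\exp\Bigl(i\langle h,e^{tA}x\rangle-\int_0^t\psi(F(s)^*h)\,ds\Bigr). \tag{1}
$$
The *rank condition* is
$$
\operatorname{rank}[B,AB,\dots,A^{n-1}B]=n. \tag{R}
$$

**Theorem 1.** *Assume (R), and assume that $\nu(dz)\ge g(z)\,dz$ for some Borel function $g\ge0$ with $\int g=\infty$. Then $X$ has a density.*

This contains the main theorem of Priola and Zabczyk [PZ, Theorem 1.1]. They assume that $\nu$ is infinite and has a density on some ball $\{|z|\le r\}$. That density has infinite integral, because $\nu(|z|>r)<\infty$.

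Their second result [PZ, Theorem 1.3] is the following.

**Theorem 2.** *Assume (R), and assume that for some $C,r_0>0$ and $\alpha\in(0,2)$,*
$$
\int_{\{|\langle z,h\rangle|\le r\}}\langle z,h\rangle^2\,\nu(dz)\ge Cr^{2-\alpha}\qquad(|h|=1,\ 0<r\le r_0). \tag{2}
$$
*Then $X$ has the density $p(y)=(2\pi)^{-n}\int e^{-i\langle y,h\rangle}\varphi(h)\,dh$. This density is $C^\infty$, and it and all its derivatives are bounded.*

## 2. Earlier proofs and what is new

For Lévy processes themselves, Theorem 1 goes back to Tucker [T] and Fisz and Varadarajan [FV]; see [Sa, Theorem 27.7]. Their idea of splitting off a compound Poisson part of large intensity is used both in [PZ] and here.

The difficulty for Ornstein–Uhlenbeck processes is that one jump smooths the law in at most $d$ directions. The proof in [PZ] deals with this in three steps.

1. It shows that $[e^{s_1A}B,\dots,e^{s_mA}B]$ has rank $n$ for any $m\ge n+1$ distinct times in a short interval. This uses the spectral form of $e^{sA}$, Nehari's theorem on zeros of solutions of linear differential equations, and the controllability operator.
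2. It expands the law of the compound Poisson part as a series of integrals over waiting times, and estimates the singular part of its Lebesgue decomposition.
3. It passes from small times to all times by the semigroup property and Hawkes's characterization of strong Feller convolution operators.

Simon [Si, §2.3] observed that the matrix in step 1 has rank $n$ for almost every $n$-tuple of times, using the theorem on zero sets of real analytic functions of several variables. Inserting this into [PZ] gives the simplest proof that I can assemble from the literature.

The other related results that I know do not contain the theorem. Simon [Si] characterizes absolute continuity when $A$ is invertible. The existence criterion of Bodnarchuk and Kulik [BK, Theorem 3] also forces $A$ to be invertible. Both therefore exclude Kolmogorov's example $(Z_t,\int_0^tZ_s\,ds)$. Bouleau and Denis [BD] and Zhang [Zh] treat nonlinear equations by Dirichlet forms and Malliavin calculus, under additional assumptions on the noise. Zhang uses the density of jump times to prove that a Malliavin matrix is invertible, which is close in spirit to the first paragraph of our proof.

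**What is new.** Our proof of Theorem 1 never determines how many jumps are needed. We draw the jump times, unordered, from one i.i.d. sequence that does not depend on the truncation level. It is then enough that *some* finite initial segment gives full rank, and this follows from continuity. Steps 1 and 3 disappear, no result on zeros of analytic functions replaces them, and step 2 becomes a single conditioning. No result of [PZ] or of the other papers above is used.

The proof of Theorem 2 is a streamlined form of the known Fourier argument, included so that both theorems of [PZ] are covered. Theorem 3 in Section 5 is, to my knowledge, new for singular $A$.

## 3. Proof of Theorem 1

We use two elementary facts.

**(a)** *Under (R), if $F(s)^*v=0$ for all $s\in[0,t]$, then $v=0$.* Indeed, differentiating at $s=t$ gives $v^*A^kB=0$ for all $k\ge0$.

**(b)** *A surjective affine image of a random vector with a density has a density.* Indeed, in suitable affine coordinates the map is a projection, and the preimage $N\times\mathbb R^m$ of a null set $N$ is null.

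**The times.** Let $T_1,T_2,\dots$ be independent and uniform on $[0,t]$. Almost surely they are dense in $[0,t]$. By continuity of $F$ and (a), no nonzero vector is then orthogonal to the columns of all the $F(T_j)$. These columns therefore span $\mathbb R^n$, and so do finitely many of them. Thus
$$
\kappa:=\min\{k:\ \operatorname{rank}[F(T_1),\dots,F(T_k)]=n\}<\infty\quad\text{a.s.}
$$

**The jumps.** For small $\varepsilon>0$, let $\rho(dz)=g(z)1_{\{|z|>\varepsilon\}}\,dz$. Its mass $c$ is positive and finite, and $c\to\infty$ as $\varepsilon\to0$. Since $\rho\le\nu$, we can write $\psi=\psi_0+\psi_1$, where $\psi_1(u)=\int(1-e^{i\langle u,z\rangle})\rho(dz)$ and $\psi_0$ is a Lévy exponent with Lévy measure $\nu-\rho$. Take the following variables, independent of each other and of $(T_j)$:

- $K$, Poisson with mean $ct$;
- $U_1,U_2,\dots$, each with law $\rho/c$;
- $W$, with characteristic function (1) for $\psi_0$ in place of $\psi$.

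The sum $\sum_{j\le K}F(T_j)U_j$ has characteristic function
$$
\exp\Bigl(ct\bigl(\mathbb E e^{i\langle h,F(T_1)U_1\rangle}-1\bigr)\Bigr)=\exp\Bigl(-\int_0^t\psi_1(F(s)^*h)\,ds\Bigr).
$$
Hence, by (1),
$$
X\overset{\text{law}}{=}W+\sum_{j=1}^KF(T_j)U_j . \tag{3}
$$

**Conclusion.** Condition on $W$, $K$ and $(T_j)$. If $K\ge\kappa$, the right side of (3) is a surjective affine image of $(U_1,\dots,U_K)$, which has a density. By (b), for every Lebesgue-null Borel set $N\subset\mathbb R^n$ and every integer $m$,
$$
\mathbb P(X\in N)\le\mathbb P(K<\kappa)\le\mathbb P(K<m)+\mathbb P(\kappa>m).
$$
The variable $\kappa$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ and then $m\to\infty$ gives $\mathbb P(X\in N)=0$. ∎

**Remark.** The proof uses only the continuity of $F$ and the conclusion of (a). So, with $\nu$ as in Theorem 1 and *any* continuous $F:[0,t]\to\mathbb R^{n\times d}$, the integral $\int_0^tF\,dZ$ has a density if and only if no $v\ne0$ satisfies $F(\cdot)^*v\equiv0$. (Such a $v$ would confine the integral to $v^\perp$.) This covers linear equations with continuous time-dependent coefficients.

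In this generality the rank lemmas of [PZ] and [Si] are false. For $F(s)=\bigl((s-t/2)_+,\,(t/2-s)_+\bigr)^*$ and any $m\geq 1$, the matrix $[F(T_1),\dots,F(T_m)]$ has rank one with probability $2^{1-m}$. So those lemmas are not implicit in our argument.

## 4. Proof of Theorem 2

We have $1-\cos y\ge y^2/3$ for $|y|\le1$. For $|u|\ge1/r_0$, apply (2) with $h=u/|u|$ and $r=1/|u|$ to get
$$
\operatorname{Re}\psi(u)\ge\frac13\int_{\{|\langle z,u\rangle|\le1\}}\langle z,u\rangle^2\,\nu(dz)\ge\frac C3|u|^\alpha .
$$
Since $\operatorname{Re}\psi\ge0$, it follows that $\operatorname{Re}\psi(u)\ge\frac C3(|u|^\alpha-r_0^{-\alpha})$ for all $u$. By (a) and compactness of the sphere,
$$
b:=\min_{|v|=1}\int_0^t|F(s)^*v|^\alpha\,ds>0 .
$$
So (1) gives
$$
|\varphi(h)|\le\exp\Bigl(\tfrac C3\bigl(t\,r_0^{-\alpha}-b|h|^\alpha\bigr)\Bigr).
$$
Thus $|h|^k\varphi(h)$ is integrable for every $k\ge 0$. Fourier inversion and differentiation under the integral sign finish the proof. ∎

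The two formulas for $\mathbb Ef(X)$ in [PZ, Theorem 1.3] are $\int f(y)p(y)\,dy$ and the same integral after translation by $e^{tA}x$. The compactness step appears in [Zh, §1] for rotationally invariant stable noise, and in a related form in [BK], where smoothness is proved under a weaker hypothesis than (2).

## 5. A complement: arbitrary drift and arbitrary noise

This section is not needed for Theorems 1 and 2. In Section 3 we fixed the jump times and varied the jump sizes. Doing the opposite, as in [Si], smooths the law only along $E=\operatorname{Im}A$, which is why [Si] assumes that $A$ is invertible. The additional observation here is that $X$ modulo $E$ does not depend on the jump times at all.

Let $\pi:\mathbb R^n\to\mathbb R^n/E$ be the quotient map. Since $\pi A=0$,
$$
\pi F(s)=\pi B,\qquad \pi X=\pi x+\pi BZ_t . \tag{4}
$$
Define the linear subspace
$$
D=\{u\in\mathbb R^d:\ Qu=0,\ \ \nu\{z:\langle u,z\rangle\ne0\}<\infty\}.
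$$
The orthogonal projection of $Z$ onto $D$ has no Gaussian part and a finite Lévy measure. So it is a compound Poisson process with drift, and it coincides with its drift on $[0,t]$ with positive probability. By convention, Lebesgue measure on a zero-dimensional space is the unit mass.

**Theorem 3.** *For arbitrary $A$, $B$ and $Z$, the vector $X$ has a density if and only if both of the following hold:*

*(i) for every $v\ne0$ there is $k\ge0$ with $B^*(A^*)^kv\notin D$;*

*(ii) $\pi BZ_t$ has a density on $\mathbb R^n/E$.*

For invertible $A$, condition (ii) is vacuous, and the characterization is due to Simon [Si] in a different formulation. In general, (ii) is the classical absolute continuity problem for a Lévy process. The case $A=0$ shows that this problem cannot be avoided.

**Proof.** *Necessity.* Condition (ii) follows from (4) and (b). If (i) fails for some $v\ne0$, then $F(s)^*v\in D$ for all $s$. So $\langle v,X\rangle$ depends only on the projection of $Z$ onto $D$. It therefore has an atom, and $X$ has no density.

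*Sufficiency when $Q=0$.* By the Lévy–Itô decomposition [Sa, Theorem 19.2], the jumps $(s,\Delta Z_s)$ form a Poisson point process with intensity $ds\otimes\nu$. Moreover, the jumps of norm greater than $\varepsilon$ are independent of the process obtained by removing them.

We first show that
$$
\text{almost surely, the vectors }F(s)\Delta Z_s,\ 0<s\le t,\text{ span }\mathbb R^n. \tag{5}
$$
Fix $v\neq0$. By (i), there is a set of $z$ of infinite $\nu$-measure for which the analytic function $s\mapsto\langle v,F(s)z\rangle$ is not identically zero. Each such function has finitely many zeros in $[0,t]$. Hence, for every interval $I\subset[0,t]$ of positive length, the set
$$
\{(s,z)\in I\times\mathbb R^d:\ \langle v,F(s)z\rangle\ne0\}
$$
has infinite intensity, and almost surely contains a jump.

Now split $(0,t]$ into $n$ consecutive intervals of equal length, and condition on the jumps in the first $i<n$ of them. If the corresponding vectors do not span $\mathbb R^n$, choose $v\ne0$ orthogonal to them. By independence, the next interval almost surely supplies a vector not orthogonal to $v$, which raises the dimension of the span. This proves (5).

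List the jumps in $[0,t]$ of norm greater than $\varepsilon$, in uniformly random order, as $(T_j,U_j)_{j\le K}$. Then
$$
X=\Phi(T_1,\dots,T_K),\qquad \Phi(s_1,\dots,s_K)=W+\sum_{j=1}^KF(s_j)U_j,
$$
where $W$ is independent of these jumps. Given $\mathcal G=\sigma(W,K,U_1,\dots,U_K)$, the vector $(T_1,\dots,T_K)$ is uniform on $[0,t]^K$. Let $\Omega_\varepsilon$ be the event that the vectors $F(T_j)U_j$ span $\mathbb R^n$. By (5), $\mathbb P(\Omega_\varepsilon)\to1$ as $\varepsilon\to0$.

Let $N\subset\mathbb R^n$ be a null Borel set. By Fubini's theorem, $N\cap\pi^{-1}(y)$ is null in the affine space $\pi^{-1}(y)$ for almost every $y$. By (ii) and (4), this holds almost surely for $y=\pi X$. This value equals $\pi W+\sum_j\pi BU_j$, so it is $\mathcal G$-measurable.

Condition on $\mathcal G$. The map $\Phi$ takes values in $\pi^{-1}(y)$, and $\partial_j\Phi=-AF(s_j)U_j$. On the open set where the $F(s_j)U_j$ span $\mathbb R^n$, these derivatives span $E$. There $\Phi$ is a submersion into $\pi^{-1}(y)$. A submersion is locally a projection in smooth coordinates, so it pulls null sets back to null sets. Hence $\mathbb P(\{X\in N\}\cap\Omega_\varepsilon)=0$. Letting $\varepsilon\to0$ gives $\mathbb P(X\in N)=0$.

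*Sufficiency for general $Q$.* Let $Z^0$ be $Z$ with its Brownian part removed. Then $X=G+X^0$, where $X^0$ is driven by $Z^0$, and $G$ is an independent centred Gaussian vector with covariance $\int_0^tF(s)QF(s)^*\,ds$. The range of this covariance is the $A$-invariant subspace $H=\sum_{k\ge0}A^kB\operatorname{Im}Q$, and $G$ has a density on $H$. By Fubini's theorem, it suffices to show that $X^0$ modulo $H$ has a density.

That vector is the value at time $t$ of an Ornstein–Uhlenbeck process in $\mathbb R^n/H$ driven by $Z^0$. This process satisfies (i), because the linear forms on $\mathbb R^n/H$ are the vectors $v\in H^\perp$, and these satisfy $QB^*(A^*)^kv=0$ for all $k$. It satisfies (ii) by (b), because $\mathbb R^n/(H+E)$ is a quotient of $\mathbb R^n/E$ in which $BZ^0_t$ and $BZ_t$ have the same image. So the case $Q=0$ applies. ∎

**Corollary 4.** *If (R) holds and $Z_t$ has a density on $\mathbb R^d$ at the given time $t$, then $X$ has a density.*

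**Proof.** For $u\in D$, the variable $\langle u,Z_t\rangle$ has an atom. Hence $D=\{0\}$, and (R) gives (i). Condition (R) also gives $\operatorname{Im}B+E=\mathbb R^n$. So $\pi B$ is onto, and (ii) follows from (b). ∎

Take $A=\begin{pmatrix}0&0\\1&0\end{pmatrix}$ and $B=\begin{pmatrix}1\\0\end{pmatrix}$. The corollary shows that, for a real Lévy process, $(Z_1,\int_0^1Z_s\,ds)$ has a density on $\mathbb R^2$ whenever $Z_1$ has one on $\mathbb R$. This answers a question posed in the final section of [Si].
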